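\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{Fr\'echet distance of closed polygonal curves in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper studies the continuous Fr\'echet distance between two closed polygonal curves with at most $n$ vertices in a space of fixed dimension.
We give a deterministic algorithm that compares the distance with a given number in $O(n^2(\log\log n)^2/\log^2 n)$ time, and a Las Vegas algorithm that computes the distance exactly in $O(n^2(\log\log n)^3/\log^2 n)$ expected time.
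The best earlier bounds for closed curves are $O(n^2)$ and $O(n^2\log n)$.
\end{abstract}

\section{Introduction}

The Fr\'echet distance between closed curves is minimized over the starting points as well as over the speeds of traversal.
For closed curves with $m\le n$ vertices, Alt and Godau \cite{AG} compared it with a given number in $O(mn\log n)$ time and computed it by parametric search in $O(mn\log^2 n)$ time.
Schlesinger, Vodolazskiy and Yakovenko \cite{SVY} reduced the time of the comparison to $O(mn)$, which reduces the time of the search to $O(mn\log n)$.
To our knowledge these bounds have not been improved.
For the discrete distance between closed curves an $O(mn\log^* n)$ bound is known \cite{V}.

For open curves, where the starting points are given, logarithmic factors were saved in a series of papers \cite{AAKS,BBMM,ChengHuang,ChanHair}.
The strongest results are due to Chan and Hair \cite{ChanHair}.
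They solve the continuous decision problem in $O(n^2(\log\log n)^2/\log^2 n)$ time and compute the distance in $O(n^2(\log\log n)^{O(1)}/\log^2 n)$ expected time.

We show that two logarithmic factors can also be saved when the starting points are unknown.
Put
\[
L=\log(n/m)+\log\log n .
\]
Our decision algorithm takes $O(mnL^2/\log^2 n)$ time, and the distance is computed in $O(mnL^3/\log^2 n)$ expected time.
These bounds never exceed the known ones and are asymptotically smaller whenever $m=n^{1-o(1)}$.
No gain is claimed when $m$ is polynomially smaller than $n$.
As in \cite{ChengHuang,ChanHair}, the algorithms use table lookup.

Section \ref{Problem} fixes the problem and the model of computation.
Section \ref{Diagram} restates the problem as a search from a single point.
It ends with a comparison with the known approaches and a list of the ideas taken from them.
Sections \ref{Properties}--\ref{Search} develop the decision algorithm, Section \ref{Distance} computes the distance, and Section \ref{Result} states the theorem.

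\section{Problem definition}\label{Problem}

The dimension $d$ is fixed, and $|\cdot|$ is the Euclidean norm in $\R^d$.

\begin{definition}
A closed curve with $m$ vertices is a function $X:\R\to\R^d$ that has period $m$ and is affine on each interval $[i,i+1]$, $i\in\Z$.
\end{definition}

\begin{definition}
For closed curves $X$ and $Y$ with $m$ and $n$ vertices, the Fr\'echet distance is
\[
\delta=\delta(X,Y)=\min_{u,v}\max_{t}|X(u(t))-Y(v(t))|,
\]
where $u,v:\R\to\R$ are continuous and non-decreasing, $u(t+1)=u(t)+m$ and $v(t+1)=v(t)+n$.
\end{definition}

This is the distance of \cite{AG,SVY} in periodic notation.
We have to test the inequality $\delta\le\eps$ for a given $\eps\ge0$, and to find $\delta$.

The machine performs arithmetic, comparisons and square roots on real numbers in constant time.
It also has integers of $O(\log n)$ bits with the usual operations, and it can use them as addresses.
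Real numbers are never rounded.

Let $m\le n$ and let $n$ be large.
Let $\eta>0$ be a sufficiently small constant depending on $d$.
We use three powers of two: the least $k\ge\log^7 n$, the least $g\ge 2k^3n/m$, and the greatest $b\le\eta\log n/\log g$.
Thus $\log g=\Theta(L)$.
Until Section \ref{Result} we assume $g\le n^\eta$, so that $b\ge1$ and $m\ge n^{1-\eta}$.
Repeating vertices does not change $\delta$, so after at most doubling $m$ and $n$ we may assume that $g$ divides both. Then
\begin{equation}\label{Parameters}
b\mid k,\qquad k\mid g,\qquad g\ge k^3n/m,\qquad n^{1+O(\eta)}=O(mn/k),\qquad mn/k\le mn/b^2 .
\end{equation}

\section{The free space diagram and closed sets}\label{Diagram}

We use the free space of \cite{AG}, extended to the whole plane and with the second axis reversed:
\[
D_\eps=\{(u,v)\in\R^2 : |X(u)-Y(-v)|\le\eps\}.
\]
It has periods $(m,0)$ and $(0,n)$, and its intersection with each cell $[i,i+1]\times[j,j+1]$ is convex.
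A path is \emph{monotone} if $u$ does not decrease and $v$ does not increase along it.
The word \emph{periodic} will refer to translation by $\omega=(m,-n)$.
So $\delta\le\eps$ if and only if $D_\eps$ contains a periodic monotone path.

The segment $[i,i+1]\times\{j\}$ is called side $j$ of column $i$, and $\{i\}\times[j,j+1]$ is called side $i$ of row $j$.
The \emph{door} of a side $s$ is $s\cap D_\eps$.
We write a non-empty door as $[\lo(s),\hi(s)]\subset[0,1]$, measured rightwards or downwards.

\begin{definition}
A \emph{range} is a finite set of consecutive sides of one column or one row.
It is \emph{passable} if it is empty or some monotone path in $D_\eps$ meets all its sides.
\end{definition}

By convexity, a range is passable if and only if its doors are non-empty and $\lo(s)\le\hi(s')$ whenever $s$ is met not later than $s'$.
The \emph{weight} of such a pair $(s,s')$ is the least $\eps$ for which both doors are non-empty and this inequality holds.
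Hence a range is passable exactly when all its weights are at most $\eps$.

A \emph{triple} consists of an edge of one curve and two vertices, possibly equal, of the other.
Its \emph{critical values} are the distances from these vertices to the edge and to its ends and, if exactly one point of the edge is equidistant from the two vertices, their distance to that point.
As in \cite{AG}, the emptiness of the two doors and the order of their endpoints, including ties, stay fixed on any open interval of values $\eps$ that contains no critical value of the triple.
In particular, every weight is a critical value.

Let $\varphi_i(j)$ be the greatest $j'\le j$ such that the range $j',\dots,j$ of column $i$ is impassable.
Let $\psi_j(i)$ be the greatest $i'\le i$ such that the range $i',\dots,i$ of row $j$ is impassable.
If there is no such number, the value is $-\infty$.
Define two \emph{moves} on $\Z^2$:
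\[
F(i,j)=(i+1,\varphi_i(j)),\qquad G(i,j)=(\psi_j(i),j+1).
\]
A result with a coordinate $-\infty$ is ignored everywhere below.
We write $p'\le p$ for the coordinatewise order.
The functions $\varphi_i$ are non-decreasing and $\varphi_i(j)\le j$. Therefore, for $p'\le p$,
\begin{equation}\label{Monotony}
F(p')\le F(p)\ \text{ if the abscissas of $p'$ and $p$ are equal},\qquad F(p')\le p\ \text{ otherwise}.
\end{equation}
The same holds for $G$ with the coordinates exchanged. We use this symmetry throughout.

\begin{definition}
Let $\Omega$ be a rectangle in $\Z^2$ or the whole of $\Z^2$.
A set $Z\subset\Omega$ is a \emph{down-set} if together with $p$ it contains all $p'\in\Omega$ with $p'\le p$.
A down-set is \emph{closed in} $\Omega$ if together with $p$ it contains those of the points $F(p)$, $G(p)$ that lie in $\Omega$.
The least closed set containing $q$ is denoted $\cl_\Omega(q)$.
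\end{definition}

The set $\cl_\Omega(q)$ consists of the ends of \emph{chains} that start at $q$ and stay in $\Omega$, each step being a move or a passage to a smaller point.
A step increases a coordinate by at most one.
We say that $Z$ \emph{cuts} a side if both ends of the side lie in $\Omega$ and exactly one lies in $Z$.

\begin{lemma}\label{Boundary}
Let $Z$ be a down-set of a finite rectangle, or a periodic down-set of $\Z^2$ other than $\emptyset$ and $\Z^2$.
Then $Z$ is closed if and only if in each column and each row the sides cut by $Z$ form a passable range.
\end{lemma}
\begin{proof}
Let $h(i)$ be the greatest ordinate of a point of $Z$ with abscissa $i$.
It is finite in the periodic case.
In a rectangle, if there is no such point, let $h(i)$ be one less than the lowest ordinate of the rectangle.
The cut sides of column $i$ are $h(i+1)+1,\dots,h(i)$.
They form a passable range exactly when $\varphi_i(h(i))\le h(i+1)$.
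By (\ref{Monotony}) this is the condition of closure under $F$ for the points with abscissa $i$.
Rows are symmetric.
\end{proof}

Let $K_\eps$ be the least periodic set that is closed in $\Z^2$ and contains $(0,0)$.
Put $\sigma(i,j)=ni+mj$. This function is invariant under translation by $\omega$.

\begin{lemma}\label{Criterion}
If $\delta\le\eps$, then $\sigma<2mn$ on $K_\eps$. If $\delta>\eps$, then $K_\eps=\Z^2$.
\end{lemma}
\begin{proof}
Let $\gamma\subset D_\eps$ be a periodic monotone path.
Let $Z$ consist of the points $p\in\Z^2$ such that $p\le p'$ for some $p'\in\gamma$.
It is a non-empty periodic down-set on which $\sigma$ is bounded above.
Suppose $(i,j)\in Z$ and $(i+1,j)\notin Z$.
Following $\gamma$ forward from a point $p'\ge(i,j)$, we reach a point $(u,j)$ with $i\le u<i+1$.
So $\gamma$ meets every cut side of a column, and symmetrically of a row.
By Lemma \ref{Boundary} the set $Z$ is closed.

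A translate of $Z$ by a suitable multiple of $(m,0)$ contains $(0,0)$ but not $(m,0)$, and it is closed too.
Hence $(m,0)\notin K_\eps$.
A point with $\sigma\ge2mn$ can be translated by a multiple of $\omega$ to a point $(i,j)$ with $0\le j<n$, and then $i>m$.
So it does not belong to $K_\eps$.

Now suppose $K_\eps\ne\Z^2$, and define $h$ for $K_\eps$ as in the previous proof.
For each $i$ in turn, list side $i$ of row $h(i)$ and then sides $h(i),\dots,h(i+1)+1$ of column $i$.
This is a periodic list of all cut sides.
Two consecutive sides belong to one cell, the first as its left or top side and the second as its right or bottom side.
We call any sequence of sides with this property a \emph{staircase}.

By Lemma \ref{Boundary} we can choose a point in each door of the list, periodically, so that the points are monotone within each column and each row.
Join consecutive points by segments, which lie in $D_\eps$ by convexity.
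A segment from a left side to a bottom side, or from a top side to a right side, is always monotone.
We obtain a periodic monotone path, so $\delta\le\eps$.
\end{proof}

The algorithms of \cite{AG,SVY} describe reachability for all starting points at once.
In \cite{SVY} the description on one side of a cell is a list of up to $2n+1$ intervals, so it is not suited to packing many sides into a word.
The algorithms of \cite{BBMM,ChengHuang,ChanHair} do pack many sides into a word, but they propagate reachability from a given start.
Lemma \ref{Criterion} removes the unknown start: we follow obstacles from the fixed point $(0,0)$.
Chains of moves are close relatives of the certificates that Bringmann, K\"unnemann and Nusser \cite{BKN} use for negative answers on open curves.

The price is that chains go in all directions and can wind around the diagram many times, so one sweep does not find $K_\eps$.
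We precompute shortcuts for chains and show that a search in a suitable order visits only $O(mn/k)$ points.

Several tools are borrowed.
Table lookup on the order of doors comes from \cite{BBMM}, following \cite{AAKS}.
Two levels of blocks, and short names for blocks obtained by counting sign conditions, come from \cite{ChengHuang,ChanHair}.
The idea of spending a few decision calls until most blocks have no critical value, and preprocessing those blocks once, is due to Chan and Hair \cite{ChanHair}.
Random sampling of critical values is used in \cite{HR,BBMM}.

\section{Formal properties of pointer functions}\label{Properties}

From now on rectangles consist of integer points.
A \emph{window} is a square $W=[I,I+2g]\times[J,J+2g]$ with $I$ and $J$ divisible by $g$.
Its \emph{core} is $[I+g,I+2g)\times[J+g,J+2g)$.
Each point $q$ lies in the core of exactly one window, called the window of $q$.
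Let $W_e$ be the part of $W$ with abscissa at most $e$.
For $q\in W_e$ put
\[
r_e(q)=\max\cl_{W_e}(q).
\]
Here and below the maximum of a set of points is lexicographic: the highest of its rightmost points.

\begin{definition}
Let $W$ be the window of $q=(i,j)$, and let $A>i$ and $C>j$ be the least multiples of $k$ with these properties.
The \emph{right pointer} of $q$ is $r_A(q)=(i^*,j^*)$. It gives the following \emph{successors} of $q$:
\begin{itemize}
\item if $i^*=A$, the point $(A,\min\{j^*,C\})$;
\item if $i^*<A$, the points $(i^*,J)$ and $F(i^*,j^*)$, the latter being called a \emph{jump}.
\end{itemize}
The \emph{upper pointer} and the successors it gives are defined by exchanging the coordinates.
\end{definition}

A point has at most four successors, and all successors of a point of $K_\eps$ belong to $K_\eps$.
Every successor $z$ of $q$ satisfies $z\le q+(k,k)$.
A successor that is not a jump is a \emph{portal}, which means that one of its coordinates is divisible by $k$.
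The jump $F(i^*,j^*)$ lies below $W$ by the maximality of $(i^*,j^*)$.
So it is strictly to the right of $q$ and lower than $q$ by more than $g$.

The successors need not generate all of $K_\eps$, but they are sufficient for the decision.

\begin{lemma}\label{Sufficiency}
Let $Q\ni(0,0)$ be a periodic set on which $\sigma$ is bounded above.
If the down-set generated by $Q$ contains all successors of all points of $Q$, then $\delta\le\eps$.
\end{lemma}
\begin{proof}
For $q\in Q$ put $\Omega(q)=[I,A)\times[J,C)$, in the notation above.
Let $Z$ be the down-set of $\Z^2$ generated by all sets $\cl_{\Omega(q)}(q)$, $q\in Q$.
It is periodic, it contains $Q$ and all its successors, and $\sigma$ is bounded above on it.
By Lemma \ref{Criterion} it is enough to prove that $Z$ is closed.
By (\ref{Monotony}) and symmetry, we only have to check $F(p)\in Z$ for $p\in\cl_{\Omega(q)}(q)$ with $F(p)\notin\Omega(q)$.
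Note that $p\in\cl_{W_A}(q)$.

If $F(p)\in W$, then $F(p)$ has abscissa $A$ and ordinate less than $C$, and it lies in $\cl_{W_A}(q)$.
So $i^*=A$ and $F(p)\le(A,\min\{j^*,C\})$.

Otherwise the ordinate of $F(p)$ is less than $J$.
If the abscissa of $p$ is less than $i^*$, then $F(p)\le(i^*,J)$, and $(i^*,J)$ is a successor or lies below one.
If the abscissa of $p$ equals $i^*$, then $i^*<A$ and $F(p)\le F(i^*,j^*)$.
In every case $F(p)\in Z$.
\end{proof}

The next two lemmas are recurrent relations for pointers.
Fix a window and shift the coordinates so that $W=[0,2g]^2$.

\begin{lemma}\label{Composition}
Let $e'\le e$, $q\in W_{e'}$ and $p=r_{e'}(q)$.
Then $r_e(q)=r_e(p)$.
If the abscissa of $p$ is less than $e'$, then $r_e(q)=p$.
\end{lemma}
\begin{proof}
Clearly $p\in\cl_{W_e}(p)\subset\cl_{W_e}(q)$.
If no chain from $q$ in $W_e$ leaves $W_{e'}$, both pointers equal $p$.
Otherwise a chain from $q$ to $r_e(q)$ leaves $W_{e'}$.
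It does so for the first time from a point $p'\in\cl_{W_{e'}}(q)$ with abscissa $e'$.
Then $p$ has abscissa $e'$ and $p'\le p$, so $r_e(q)\in\cl_{W_e}(p)$.
\end{proof}

Let $j<2g$.
A set closed in $W_i$ that contains $(i,j)$ but not $(i,j+1)$ cuts a range $s,\dots,i$ of row $j$.
Let $\alpha(i,j)$ be the greatest $s$ over all such sets; it is undefined if there is no such set.
Let $\tau(i,j)$ be the greatest $t\le2g$ such that the range $\alpha(i,j),\dots,t$ of row $j$ is passable.
If $\alpha(i,j)$ is undefined, put $\tau(i,j)=-1$.

\begin{lemma}\label{Slab}
Let $q\in S=[i,e]\times[0,2g]$ and $Z=\cl_S(q)$.
Let $(i,j)$ be the highest point of $Z$ with abscissa $i$, and let $(t,j)$ be the rightmost point of $Z$ with ordinate $j$.
If $j=2g$ or $t\le\tau(i,j)$, then $r_e(q)=\max Z$.
Otherwise $(i,j+1)\in\cl_{W_e}(q)$ and
\[
r_e(q)=\max\{\max Z,\ r_e(i,j+1)\}.
\]
\end{lemma}
\begin{proof}
If $j=2g$, then $W_i\cup Z$ is closed in $W_e$.
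If $j<2g$ and $t\le\tau(i,j)$, take a set $Z'$ that attains $\alpha(i,j)$.
Then $Z'\cup Z$ is a down-set of $W_e$.
In row $j$ it cuts the passable range $\alpha(i,j),\dots,t$.
Any other range that it cuts lies entirely in $W_i$ or entirely in $S$, and so is passable.
By Lemma \ref{Boundary} the union is closed.
In both cases $\cl_{W_e}(q)\cap S=Z$, which gives the first statement.

Let $j<2g$ and $t>\tau(i,j)$.
If $(i,j+1)$ did not belong to $\cl_{W_e}(q)$, then $\alpha(i,j)$ would be defined, and this closed set would cut a passable range containing $\alpha(i,j),\dots,t$.
This contradicts $t>\tau(i,j)$.
So $\cl_{W_e}(q)$ contains $Z\cup\cl_{W_e}(i,j+1)$.
The latter set is closed, because a step from $Z$ into $W_e\setminus S$ ends at a point $p\le(i,j+1)$.
Hence the two sets are equal.
\end{proof}

For a point $q=(i,j)$ with $j<2g$ on the left border of $S$, the lemma takes the form
\begin{equation}\label{Scan}
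r_e(i,j)=
\begin{cases}
\max Z & \text{if $(i,j+1)\notin Z$ and $t\le\tau(i,j)$},\\
r_e(i,j+1) & \text{otherwise}.
\end{cases}
\end{equation}
Indeed, in the second case $(i,j)$ and $(i,j+1)$ have the same closure in $W_e$.

The values $\alpha$ obey the usual recursion of \cite{AG}.
Call a staircase in $W$ \emph{admissible} if it begins on the left or top border of $W$ and its part in each column and each row is passable.
By Lemma \ref{Boundary}, the sets in the definition of $\alpha(i,j)$ correspond, through their cut sides, to the admissible staircases that end at side $i$ of row $j$.
So $\alpha(i,j)$ is the greatest number of a side at which such a staircase can enter this row.
Similarly, let $\beta(i,j)$ be the least number of a side at which an admissible staircase ending at side $j$ of column $i$ can enter this column.

We have $\alpha(0,j)=0$ and $\beta(i,2g)=2g$ if the corresponding doors are non-empty; otherwise these values are undefined.
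Considering the last cell of a staircase gives
\begin{equation}\label{Recursion}
\alpha(i+1,j)=\begin{cases} i+1&\text{if $\beta(i,j+1)$ is defined},\\ \alpha(i,j)&\text{otherwise},\end{cases}
\quad
\beta(i,j)=\begin{cases} j&\text{if $\alpha(i,j)$ is defined},\\ \beta(i,j+1)&\text{otherwise},\end{cases}
\end{equation}
with one correction.
The first value becomes undefined if the range from it to $i+1$ in row $j$ is impassable, and the second if the range from $j$ to it in column $i$ is impassable.

\section{Computing pointer functions}\label{Computing}

\subsection{The general scheme}

We use two known facts about $N$ real polynomials of bounded degree in $\nu$ variables.
\begin{enumerate}
\item[(i)] If $\nu$ is fixed, then after $N^{O(1)}$ preprocessing the vector of their signs at a given point can be identified, in a precomputed list, in $O(\log N)$ time.
This is point location among hyperplanes \cite{DL}, with the monomials as coordinates.
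\item[(ii)] For any $\nu$ and $N\ge2$, they take at most $N^{O(\nu)}$ different vectors of signs \cite{PR}.
\end{enumerate}

A \emph{piece} of a curve is a sequence of $2g$ consecutive edges that starts at a multiple of $g$.
Up to the periods $(m,0)$ and $(0,n)$, a window is a pair of pieces, and there are $mn/g^2$ windows.

The \emph{label} of a segment $xx'$ with respect to a piece $P$ records which doors are empty and how their endpoints are ordered.
It does so for the doors of the vertices of $P$ on $xx'$ and, for each edge of $P$, for the doors of $x$ and $x'$ on that edge.
Each of these $O(g^2)$ conditions is semialgebraic of bounded complexity.
So the label is determined by the signs of $O(g^2)$ polynomials of bounded degree in $x,x'$.
By (i), after $g^{O(1)}$ preprocessing of $P$ the distinct labels have numbers of $O(\log g)$ bits, and the number for a given segment is found in $O(\log g)$ time.
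We label every edge with respect to every piece of the other curve.
This takes $O((mn/g)\log g)+ng^{O(1)}=O(mn/k)$ time.

The \emph{summary} of a range says whether it is passable.
If it is, the summary also names a side with the greatest $\lo$ and a side with the least $\hi$, ties being broken by number.

\begin{lemma}\label{Moves}
In $O(mn/k)$ time one can store summaries that allow any move to be evaluated in $O(\log^3n)$ time.
Apart from the summaries, the evaluation depends on $\eps$ only through tests $w\le\eps$, where $w$ is a weight in the column or row of the move.
\end{lemma}
\begin{proof}
With each label store the summaries of all ranges inside the piece.
For each column build a balanced binary tree on the sides $0,\dots,3n-1$ with $g$ sides in a leaf.
The summary of a node is obtained from those of its children by $O(1)$ comparisons of endpoints.
Rows are treated likewise, and there are $O(mn/g)$ nodes in total.

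To find $\varphi_i(j)$, shift $j$ into $[2n,3n)$.
By periodicity, a finite value of $\varphi_i(j)$ exceeds $j-2n$.
Any range splits into $O(\log n)$ parts with stored summaries.
It is passable if and only if all parts are passable and, for each two parts, the pair formed by the side with the greatest $\lo$ in the earlier part and the side with the least $\hi$ in the later part has weight at most $\eps$.
This test takes $O(\log^2n)$ time, and a binary search finds $\varphi_i(j)$.
\end{proof}

A \emph{slab} is a part $[i,i+b]\times[0,2g]$ of a window with $i$ divisible by $b$.
It involves $b+1$ vertices of $X$ and a piece of $Y$.
Its \emph{type} is the list of labels, with respect to this piece, of all segments that join two of the $b+1$ vertices.
Passability is a condition on pairs of sides, so the piece of $Y$ and the type determine which ranges in the slab are passable.

For a fixed piece, the type is determined by $O(b^2g^2)$ polynomials in $d(b+1)$ variables.
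By (ii) there are only $g^{O(b)}$ types.
We compute the types for all $mn/(bg)$ pairs of a group of vertices and a piece, and number the distinct types of each piece by sorting.
This takes $O(b^2\log n)$ time per pair and $O(mn/k)$ time in total.

Call a string of $O(b\log g)$ bits a \emph{word}.
A word can hold the number of a type, or $b$ labels, or $b$ points of a window.
Consider an operation that maps $O(1)$ words to $O(1)$ words and is computable in $g^{O(1)}$ time from the lists of labels and types of \emph{one} piece.
It can be tabulated for all pieces in $ng^{O(b)}=n^{1+O(\eta)}$ time.
After that it takes constant time, and we call it a \emph{lookup}.

\subsection{The forward pass}

This pass visits the slabs of a window from left to right.
It splits a slab into $b\times b$ boxes and visits them from top to bottom.
On arrival at a box it has two words: the values $\alpha$ on the left border of the box and the values $\beta$ on its top border.
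In the slab $[i,i+b]\times[0,2g]$ it performs three lookups per box.
\begin{enumerate}
\item From the values $\alpha$ and the labels of the $b$ edges of $Y$, it finds the values $\tau$ on the left border of the box.
This lookup belongs to the piece of $X$.
\item From the type, the position of the box and the words $\alpha,\beta,\tau$, it finds $\alpha$ on the right border and $\beta$ on the bottom border by (\ref{Recursion}).
Each range tested there either lies in the slab and is decided by the type, or begins at some $\alpha(i,j)$ and is decided by $\tau(i,j)$.
This lookup and the next belong to the piece of $Y$.
\item From the type, the position, the word $\tau$ and the value $r_{i+b}$ at the top left corner of the box, it finds $r_{i+b}$ on the left border of the box by (\ref{Scan}).
The initial value $r_{i+b}(i,2g)$ is determined by the type, by Lemma \ref{Slab}.
\end{enumerate}
The arrays $\tau(i,\cdot)$ and $r_{i+b}(i,\cdot)$ are stored with $b$ entries per word.
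Packing the labels and the initial values takes $O(g)$ time.
So the pass takes $O(g^2/b^2)$ time per window.

\subsection{The backward pass}

For each multiple $A$ of $k$ in $(0,2g]$, this pass computes the arrays $R_i(j)=r_A(i,j)$ for $i=A-b,A-2b,\dots,A-k$.
The first of them is already known.
For the others let $p=r_{i+b}(i,j)$.
By Lemma \ref{Composition}, $R_i(j)=R_{i+b}(j')$ if $p=(i+b,j')$, and $R_i(j)=p$ if the abscissa of $p$ is smaller.

The closure of $(i,j)$ grows with $j$, so the indices $j'$ do not decrease.
We therefore scan the words of $r_{i+b}(i,\cdot)$ and of $R_{i+b}$ together, as in merging.
One lookup fills in all entries of the current word of $R_i$ that the two current words determine, and tells which scan to advance.
This takes $O(g/b)$ time per slab and $O(g^2/b^2)$ time per window.

\begin{lemma}\label{Pointers}
After $O(mn/b^2)$ preprocessing, both pointers of any point can be found in constant time.
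\end{lemma}
\begin{proof}
Perform both passes in all windows.
By (\ref{Parameters}), the total time, including labels, types and tables, is $O(mn/b^2)$.
Let the abscissa of $q$ lie in $[i,i+b)$, where $b$ divides $i$.
One lookup with the type of the slab gives $\max Z$, $j$ and $t$ of Lemma \ref{Slab}.
That lemma and the arrays of the forward pass give $r_{i+b}(q)$.
If $i+b<A$, Lemma \ref{Composition} and the array $R_{i+b}$ then give $r_A(q)$.
Upper pointers are obtained by exchanging the roles of the curves.
\end{proof}

\section{The search}\label{Search}

The \emph{level} of a point is $\ell(i,j)=i+j$.
The search keeps a set of \emph{accepted} points, initially empty.
Let $Z$ be the down-set generated by the accepted points and their translates by multiples of $\omega$.
A \emph{run} from a point $p$ puts $p$ into an empty priority queue and repeats the following operations until the queue is empty.
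\begin{enumerate}
\item Remove a point $q$ of the greatest level from the queue.
\item If $\sigma(q)\ge2mn$, report an \emph{overflow} and stop.
\item If $q\notin Z$, accept $q$ and put its successors into the queue.
\end{enumerate}
The points in the queue are not reduced modulo $\omega$.
The first run starts from $(0,0)$.
Further runs are needed only in Section \ref{Distance}; they keep the points accepted earlier.

To test $q\in Z$, translate $q$ and the accepted points by multiples of $\omega$ into the strip $0\le i<m$.
Then $(i,j)\in Z$ if and only if some accepted $(i',j')$ satisfies $(i',j')\ge(i,j)$ or $j'-n\ge j$.
A tree of range maxima supports this test and insertions in $O(\log n)$ time.

A point with $\sigma\le-mn$ has a translate $p\le(0,0)$, so all accepted points satisfy
\begin{equation}\label{Band}
-mn<\sigma<2mn .
\end{equation}
They are distinct modulo $\omega$.
Hence all runs together accept at most $3mn$ points, and at most $6mn/k$ of these are portals.
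In particular, all coordinates have $O(\log n)$ bits.
It remains to bound the number of accepted jumps, and here the order of the queue is used.

\begin{lemma}\label{Run}
If a run accepts $T$ points and $T_0$ of them are portals, then $T=O(T_0+kn/g)$.
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_T$ be these points in the order of acceptance.
They form a tree with root $p_1$, where the parent of a point is the one that put it into the queue.
We use three properties.
\begin{enumerate}
\item[(a)] The inequality $p_t\le p_s$ never holds for $s<t$.
\item[(b)] A child exceeds its parent by at most $k$ in each coordinate.
\item[(c)] A point accepted strictly between a parent and its child has level at least that of the child.
\end{enumerate}

An \emph{excursion} is a pair $(h,E)$, where $h>\min_t\ell(p_t)$ is an integer and $E$ is a maximal non-empty block of consecutive points of the sequence with levels at least $h$.
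Its \emph{origin} $o$ is $p_1$ if $p_1\in E$, and otherwise the point just before $E$.
By (c), the parent of a point of $E\setminus\{o\}$ belongs to $E\cup\{o\}$.
So every point of $E$ is reached from $o$ by a path of the tree inside $E\cup\{o\}$.

We first count excursions.
By (b) and (c), $\ell(p_{t+1})\le\ell(p_t)+2k$, so at most $2kT$ excursions do not contain $p_1$.
If $p_t-p_1=(u,v)$, then $u\le kT$ by (b), and $nu+mv>-3mn$ by (\ref{Band}). Hence
\[
u+v>-3n-(n/m-1)u\ge-3n-(n/m)kT .
\]
So at most $3n+(n/m)kT$ excursions contain $p_1$.
The total number is $N\le3n+3(n/m)kT$.

Let $z$ be accepted as a jump given by the right pointer of its parent $q$.
There are at least $g-k\ge g/2$ integers $h$ with $\ell(z)<h\le\ell(q)$.
For each of them form a \emph{record} $(h,E,v)$, where $(h,E)$ is the excursion containing $q$, and $v$ is the point of level $h$ directly above $z$.
The point $v$ is strictly to the right of $q$, by at most $k$, and is therefore lower than $q$.
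The point $z$ is accepted after all of $E$. By (a),
\begin{equation}\label{Uncovered}
\text{no point $p\in E$ satisfies $v\le p$.}
\end{equation}

A record determines $z$.
Indeed, suppose that $z$ and a later point $z'$ give the same record.
Then $z$ is accepted between the parent of $z'$ and $z'$, so $\ell(z')\le\ell(z)$ by (c).
Their abscissas are equal, so $z'\le z$, contrary to (a).

Now we count records.
For a given excursion there are at most $k$ records in which $v$ is strictly to the right of all of $E$.
In any other record, each of the two coordinates of $v$ is reached or exceeded by some point of $E$.
The origin is smaller than $v$ in some coordinate: by (\ref{Uncovered}) if $o\in E$, and because $\ell(o)<h$ otherwise.
Follow the tree from $o$ to a point of $E$ that is at least $v$ in this coordinate, and let $p$ be the first point on the way with this property.
Then $p\in E$.
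By (b), $p$ exceeds $v$ in this coordinate by less than $k$, and by (\ref{Uncovered}) it is smaller than $v$ in the other.
Thus $h\le\ell(p)<h+k$.
For a given $p$ there are two choices of the coordinate, $k$ choices of the excess and $k$ choices of $h$, and these determine the record.

So there are at most $kN+2k^2T$ records.
Upper pointers are symmetric.
By (\ref{Parameters}), the number of points accepted as jumps is at most
\[
\frac4g\,(kN+2k^2T)\le\frac{12kn}{g}+\frac{20k^2n}{gm}\,T\le\frac{12kn}{g}+\frac{20T}{k}.
\]
Every other point except $p_1$ is a portal. Since $k\ge40$, the lemma follows.
\end{proof}

\begin{lemma}\label{Test}
If pointers are available in constant time, then $\delta\le\eps$ can be tested in $O((mn/k)\log^3n)$ time.
\end{lemma}
\begin{proof}
Prepare the summaries of Lemma \ref{Moves} and perform a run from $(0,0)$.
All points put into the queue belong to $K_\eps$.
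So an overflow implies $\delta>\eps$ by Lemma \ref{Criterion}.
If the queue becomes empty, then $\delta\le\eps$ by Lemma \ref{Sufficiency}, applied to the accepted points and their translates.
By Lemma \ref{Run} the run accepts $O(mn/k)$ points, and each costs $O(\log^3n)$ time.
\end{proof}

\section{Computing the distance}\label{Distance}

We first test whether $\delta=0$.
If not, we keep an interval $(\lambda,\mu]$ containing $\delta$.
Initially $\lambda=0$ and $\mu=\max_i|X(i)-X(0)|+\max_j|Y(j)-X(0)|$.
To \emph{narrow} the interval by a list of $s$ numbers means to sort the list and perform a binary search with $O(\log s)$ tests inside $(\lambda,\mu)$, after which $(\lambda,\mu)$ contains no number of the list.

Suppose the list consists of $s$ independent uniform samples from a multiset of $N$ numbers.
Then the expected number of elements of the multiset left in $(\lambda,\mu)$ is $O(N/s)$.
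Indeed, order the elements that are at least $\delta$ increasingly.
The $t$-th of them is left only if none of the first $t$ is drawn, which has probability at most $e^{-ts/N}$.
The elements less than $\delta$ are treated in the same way.
Below, critical values are counted separately for each triple.

\begin{lemma}\label{Narrowing}
In $O((mn/b^2)\log g)$ expected time one can find an interval $(\lambda,\mu]\ni\delta$ such that the pointers, and the summaries that Lemma \ref{Moves} uses for each column and row, are the same for all $\eps\in(\lambda,\mu)$.
The expected number of critical values in $(\lambda,\mu)$ is $O(kn)$.
\end{lemma}
\begin{proof}
For each piece, consider the triples formed by two of its vertices and an edge of the other curve.
Their critical values, over all pieces, form a multiset of $O(mng)$ \emph{local} values.
Narrow the interval by $g^6$ random local values.
This takes $O(\log g)$ tests, each of cost $O(mn/b^2)$ by Lemmas \ref{Pointers} and \ref{Test}.
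The number $M$ of local values left in $(\lambda,\mu)$ has expectation $O(mn/g^5)$.

For a fixed piece, the statement that a given local value lies in $(\lambda,\mu)$ is a semialgebraic condition of bounded complexity on the edge.
We apply fact (i) and store the list of true statements with each sign vector.
In this way the $M$ remaining values are listed in $O(mn/k+M)$ time.

These values affect $O(M)$ windows.
In all other windows the passable ranges, and hence the pointers, do not depend on $\eps\in(\lambda,\mu)$.
We prepare these pointers once by Lemma \ref{Pointers}.
In an affected window, all pointers for a given $\eps$ are found in $O(g^4)$ time by a graph search from each point.
By Lemma \ref{Test}, every further test now costs $O((mn/k)\log^3n+Mg^4)$.

Narrow the interval by the $M$ remaining local values.
After this, all pointers and all summaries of ranges inside pieces are constant on $(\lambda,\mu)$.
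Next treat the trees of Lemma \ref{Moves} together, level by level from the leaves.
Once the summaries of the children of a node are constant, its own summary depends on the doors of $O(1)$ known triples.
Narrowing by the critical values of these triples, over the whole level, makes the summaries of this level constant.
Finally, narrow by $mn/k$ random samples from all $O(mn^2)$ critical values.
This leaves $O(kn)$ of them in expectation.

After the first narrowing we have used $O(\log^2n)$ tests.
Together with the sorting, their expected cost is $O((mn/k)\log^5n)=O(mn/\log^2n)$.
\end{proof}

We do not list the remaining critical values.
Instead, $\eps$ is lowered in the course of one search.
This is possible because $\varphi_i$ and $\psi_j$ can only increase when $\eps$ decreases.
So a set closed for some value of $\eps$ is closed for all greater values.

\begin{lemma}\label{Descent}
Let $(\lambda,\mu]$ be as in Lemma \ref{Narrowing}, and let the pointers and summaries for $(\lambda,\mu)$ be available.
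If $(\lambda,\mu)$ contains $N$ critical values, then $\delta$ can be found in $O((mn/k+Nkn/g)\log^3n)$ time.
\end{lemma}
\begin{proof}
We keep a number $\rho\ge\delta$, initially $\mu$.
Moves are evaluated for $\eps$ just below the current $\rho$, that is, each test $w\le\eps$ is replaced with $w<\rho$.
The \emph{key} of an evaluation is the greatest of $\lambda$ and the tested weights that are less than $\rho$.
The result is correct for every $\eps$ strictly between the key and the value of $\rho$ at the time of the evaluation.

Consider the right pointers to which the search has applied $F$, translated by multiples of $\omega$ into the strip $0\le i<m$.
For each abscissa we keep the highest of them with the key of its evaluation.
We do the same for upper pointers and the ordinates $0\le j<n$.
All keys are stored in a heap. They will never exceed $\rho$.

Perform a run from $(0,0)$.
Whenever a run ends without an overflow, let $\kappa$ be the greatest key, or $\lambda$ if there are no keys.
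We claim that $\delta\le\kappa$.
This is clear if $\kappa=\rho$.
Otherwise take any $\eps\in(\kappa,\rho)$.
The results of all kept moves are correct for $\eps$ and lie in $Z$.
By (\ref{Monotony}), the jumps of all accepted points for this $\eps$ lie in $Z$.
The other successors do not depend on $\eps$ and lie in $Z$ as well.
Lemma \ref{Sufficiency} gives $\delta\le\eps$, and the claim follows.

In particular $\kappa>\lambda$.
We set $\rho=\kappa$, evaluate one kept move with key $\kappa$ again, update its key, and start a new run from the result.
If the result has a coordinate $-\infty$, the run is empty.

By induction, every point put into the queue so far belongs to $K_\eps$ for all $\eps\in(\lambda,\rho)$.
So at an overflow Lemma \ref{Criterion} gives $\delta>\eps$ for all these $\eps$, and we return $\delta=\rho$.

Each new run corresponds to an edge and a critical value $\kappa\in(\lambda,\mu)$ of a triple with this edge.
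From then on the key for this edge is less than $\kappa$.
Hence an overflow occurs after at most $N+1$ runs.
The value $\rho$ is fixed within a run, so Lemma \ref{Run} applies to each of them.
All runs together accept at most $6mn/k$ portals, and therefore $O(mn/k+(N+1)kn/g)$ points.
Each accepted point and each new run costs $O(\log^3n)$ time.
\end{proof}

\section{The result}\label{Result}

\begin{theorem}
Let $X$ and $Y$ be closed polygonal curves in $\R^d$ with $m\le n$ vertices, where $d$ is fixed, and let $L=\log(n/m)+\log\log n$.
The inequality $\delta(X,Y)\le\eps$ can be tested deterministically in time
\[
O\!\left(\frac{mnL^2}{\log^2n}\right).
\]
The exact value $\delta(X,Y)$ can be computed by a Las Vegas algorithm in expected time
\[
O\!\left(\frac{mnL^3}{\log^2n}\right).
\]
In particular, $L=O(\log\log n)$ whenever $m\ge n/\log^{O(1)}n$.
\end{theorem}
\begin{proof}
If $g>n^\eta$, then $L=\Theta(\log n)$ and the bounds are the known $O(mn)$ and $O(mn\log n)$.
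The first is the theorem of \cite{SVY}.
The second follows from it by the parametric search of \cite{AG}, which takes $O(mn\log n)$ time and $O(\log n)$ tests.

Let $g\le n^\eta$. Then $b=\Theta(\log n/L)$.
By Lemmas \ref{Pointers} and \ref{Test}, the test takes
\[
O\bigl(mn/b^2+(mn/k)\log^3n\bigr)=O(mnL^2/\log^2n)
\]
time.

To compute the distance, apply Lemma \ref{Narrowing}, which takes $O(mnL^3/\log^2n)$ expected time.
Prepare the pointers and summaries for one value in $(\lambda,\mu)$, and apply Lemma \ref{Descent}.
The expectation of $Nkn/g$ is $O(k^2n^2/g)$, which is $O(mn/k)$ by (\ref{Parameters}).
So the last step takes $O((mn/k)\log^3n)$ expected time.
The random choices affect only the running time.
\end{proof}

\end{document}
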